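# Proof of the 1/3 Magnetization Plateau of the Spin-1/2 Ferromagnetic-Ferromagnetic-Antiferromagnetic Heisenberg Chain for $J_F\le J_A$

Claude

*Autonomous unpublished manuscript*

**Abstract**

The ground state magnetization of the spin-1/2 ferromagnetic-ferromagnetic-antiferromagnetic Heisenberg chain is studied rigorously. It is proved that a plateau exists at 1/3 of saturation for all $0<J_F\le J_A$, as Hida predicted from finite size calculations. On the plateau the ground state is unique and gapped. The proof bounds the slope of the magnetization curve from below, so that finitely accurate estimates of the energy force an exactly flat portion. For ferromagnetic blocks of $p$ spins, the corresponding plateau is proved to survive up to $J_F/J_A$ of order $p/\ln p$.

## 1. Introduction

Magnetization plateaus in quantum spin chains have been studied for three decades. Hida [1] diagonalized the ferromagnetic-ferromagnetic-antiferromagnetic chain with up to 24 spins. He predicted a plateau at one third of saturation when $\gamma=J_F/J_A$ is of order one or less. Okamoto [2] analyzed its disappearance by bosonization, and Kitazawa and Okamoto [3] located the transition at $\gamma_c=15.4$ by extrapolating level crossings. Longer ferromagnetic blocks were studied numerically in ref. [4].

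Much less has been proved. The quantization condition of Oshikawa, Yamanaka and Affleck [5] allows the plateau but does not produce it. Stability theorems for gapped ground states [6] produce it only for an unspecified, sufficiently small $\gamma$. To our knowledge, no proof has reached couplings of comparable size.

In the present work we prove the prediction on the whole interval $0<\gamma\le1$. Energy estimates alone can only show that the magnetization curve is nearly flat. We show that away from 1/3 its slope cannot be small, so a sufficiently flat portion must contain a true plateau. A one-particle analogue of this slope bound is the density of states inequality of Deift and Simon [7].

The model and the results are given in section 2. The slope bound is derived in sections 3 and 4. Upper and lower bounds on the energy are obtained in sections 5 and 6 and combined in section 7. Section 8 treats longer blocks, and section 9 contains a summary and discussion.

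## 2. Trimerized Heisenberg Model and Its Critical Fields

We consider a ring of an even number $N$ of trimers,

$$
\mathcal H=\sum_{i=1}^N\left[-2J_F(\mathbf L_i\cdot\mathbf M_i+\mathbf M_i\cdot\mathbf R_i)+2J_A\,\mathbf R_i\cdot\mathbf L_{i+1}\right]-g\mu_BH\,S^z_{\rm tot}.
$$

Set $J_A=1$ and $h=g\mu_BH$. Let $n_j$ be 1 for a down spin and 0 for an up spin, and let $\mathcal N=\sum_jn_j$. We rotate every second trimer by $\pi$ about the $z$-axis. Up to a constant, $\mathcal H=\mathcal H_0+h\mathcal N$ with

$$
\mathcal H_0=\gamma\sum_{b\in F}(D_b-T_b)-\sum_{b\in A}(D_b+T_b). \tag{1}
$$

Here $F$ and $A$ are the sets of ferromagnetic and antiferromagnetic bonds. The operator $D_b$ projects onto antiparallel spins on the bond $b$. The operator $T_b$ exchanges antiparallel spins and annihilates parallel ones.

By the Perron-Frobenius theorem, the lowest state $\Psi_k$ of $\mathcal H_0$ with $\mathcal N=k$ is unique, has positive components, and is invariant under translation by a trimer. Let $E_k$ be its energy, and put

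$$
h_k=E_{k-1}-E_k .
$$

We show in section 3 that $h_k$ is nonincreasing in $k$. The magnetization is therefore exactly 1/3 of its saturation value $m_s$ between $h_{c1}=h_{N+1}$ and $h_{c2}=h_N$.

**Result A.** *There is $N_0$ such that, for all even $N\ge N_0$ and all $0<\gamma\le1$,*

$$
h_{c1}<0.821,\qquad h_{c2}>0.844 .
$$

*For $h_{c1}<h<h_{c2}$ the ground state is unique, and its excitation gap equals $\min(h-h_{c1},\,h_{c2}-h)$.*

Wider intervals for $\gamma<1$ are given in Table IV.

**Result B.** *Replace each trimer by a ferromagnetic block of $p$ spins. If*

$$
1+\gamma\le\frac{p-3}{4+4\ln p},\qquad \gamma>0, \tag{2}
$$

*then for all large even $N$ there is a plateau at $m/m_s=1-2/p$, of width at least $\min(1,\gamma)/(3p^3)$.*

## 3. Excitation Gap

This section applies to any connected finite system built from the two kinds of bonds in (1).

A polynomial is called *stable* if it does not vanish when all its variables lie in the open upper half-plane. Taking a limit, or giving a variable a real value, leaves a polynomial stable or zero. We also use three known facts.

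1. A linear map on polynomials of degree at most one in each variable $\xi_j$ sends stable polynomials to stable ones or zero, provided that it sends $\prod_j(\xi_j+\eta_j)$ to a stable polynomial in $(\xi,\eta)$ [8].
2. A quadratic form with nonnegative coefficients and exactly one positive eigenvalue is stable [9].
3. A real stable polynomial $G$ of degree at most one in each variable satisfies $\partial_iG\,\partial_jG\ge G\,\partial_i\partial_jG$ at all real points [10].

Denote configurations of the $n_j$ by $\sigma$ and $\sigma'$, and define

$$
G_t(\xi,\eta)=\sum_{\sigma,\sigma'}\langle\sigma|e^{-t\mathcal H}|\sigma'\rangle\prod_j\xi_j^{\sigma_j}\eta_j^{1-\sigma'_j},\qquad t\ge0 .
$$

For a single bond at $h=0$ this is

$$
\xi_1\xi_2+\eta_1\eta_2+a(\xi_1\eta_2+\xi_2\eta_1)+a'(\xi_1\eta_1+\xi_2\eta_2).
$$

The coefficients $(a,a')$ are $e^{-\gamma t}(\cosh\gamma t,\sinh\gamma t)$ on a ferromagnetic bond and $e^{t}(\cosh t,\sinh t)$ on an antiferromagnetic one. The eigenvalues of the form are proportional to $1\pm(a+a')$ and $-1\pm(a-a')$. In both cases $a+a'\ge1\ge|a-a'|$, so exactly one is positive.

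Each bond factor therefore preserves stability. The field factor only rescales variables by positive numbers. By the Trotter formula, $G_t$ is stable for the whole system.

Setting $\xi_j=\xi$ and $\eta_j=1$ gives a polynomial with only real roots. Its coefficients are log-concave by Newton's inequalities. As $t\to\infty$, the $k$-th coefficient is asymptotic to a positive constant times $e^{-t(E_k+hk)}$. Hence $E_k$ is convex:

$$
h_k\ge h_{k+1}. \tag{3}
$$

This stability property and its consequence (3) are known; see Wei [11].

Now take $h_{k+1}<h<h_k$, and put $\Delta=\min(h_k-h,\,h-h_{k+1})$. Shift $\mathcal H$ so that $\Psi_k$ has energy zero. By (3), the lowest energy outside the sector $\mathcal N=k$ is $\Delta$. We show that no excitation inside this sector is lower.

For real vectors $s,s'$, let

$$
|s\rangle=\sum_\sigma e^{s\cdot\sigma}|\sigma\rangle,\qquad Z_t=\langle s|e^{-t\mathcal H}|s'\rangle .
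$$

The terms of $Z_t$ define a probability distribution of pairs $(\sigma,\sigma')$. Fact 3, applied to $\xi_j$ and $\eta_l$, gives

$$
\partial_{s_j}\partial_{s'_l}\ln Z_t={\rm Cov}(\sigma_j,\sigma'_l)\ge0 .
$$

Since $\mathcal N$ is conserved, the sum of these covariances over $j,l$ is the variance of $\sum_j\sigma_j$. The other sectors have probability $O(e^{-\Delta t})$. Therefore

$$
0\le\partial_{s_j}\partial_{s'_l}\ln Z_t\le O(e^{-\Delta t}) \tag{4}
$$

as $t\to\infty$, with the system and $s,s'$ fixed.

On the other hand, expand $Z_t$ in real orthonormal excited states $\phi$, with energies $\omega_\phi>0$. Writing $f_\phi(s)=\langle s|\phi\rangle/\langle s|\Psi_k\rangle$, we have

$$
Z_t=\langle s|\Psi_k\rangle\langle\Psi_k|s'\rangle\Big[1+\sum_\phi e^{-\omega_\phi t}f_\phi(s)f_\phi(s')\Big].
$$

Let $\omega$ be the smallest $\omega_\phi$. At $s'=s$ and $l=j$, the derivative in (4) equals

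$$
e^{-\omega t}\sum_{\omega_\phi=\omega}\big(\partial_jf_\phi(s)\big)^2+o(e^{-\omega t}).
$$

The vectors $|s\rangle$ span the Hilbert space, so no $f_\phi$ is constant. The sum is thus positive for some $s$ and $j$, and (4) forces $\omega\ge\Delta$. We conclude that

$$
\text{the excitation gap of }\mathcal H\text{ equals }\min(h_k-h,\;h-h_{k+1}). \tag{5}
$$

This proves the last statement of Result A. Zero-freeness has been used to bound gaps for a different class of Hamiltonians in ref. [12]. The opposite implication, from a gap at fixed magnetization to a plateau, is discussed in ref. [13].

## 4. Slope of the Magnetization Curve

We combine (5) with the twist of Lieb, Schultz and Mattis [14, 5]. Choose periodic weights $\varphi_b$ whose sum over the bonds of one unit cell is 1. Let $U=\exp(i\sum_j\theta_jn_j)$, where $\theta_j$ increases by $2\pi\varphi_b/N$ across the bond $b$.

Translation by one cell multiplies $U\Psi_k$ by $e^{\mp2\pi ik/N}$. This state is therefore orthogonal to $\Psi_k$ unless $N$ divides $k$. Since $\Psi_k$ is real, its excess energy is

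$$
\sum_bJ_b\left[1-\cos(2\pi\varphi_b/N)\right]\langle T_b\rangle ,
$$

where $J_b=\gamma$ or 1 and $\langle T_b\rangle\ge0$. If $h_k>h_{k+1}$, apply (5) at their midpoint. For every $k$ not divisible by $N$ we obtain

$$
h_k-h_{k+1}\le\frac{4\pi^2}{N^2}\sum_bJ_b\varphi_b^2\langle T_b\rangle . \tag{6}
$$

For the trimerized chain, take $\varphi_b=1/(2+\sqrt\gamma)$ on $F$ and $\varphi_b=\sqrt\gamma/(2+\sqrt\gamma)$ on $A$. Then $J_b\varphi_b^2$ is the same on all bonds. The largest eigenvalue of $\sum_bT_b$ with $k$ down spins is the free fermion value $2\sin(\pi k/3N)/\sin(\pi/3N)$. Hence, for $0<\delta\le1/2$,

$$
h_k-h_{k+1}\le\frac{C+o(1)}N\qquad\text{for }0<|k-N|\le\delta N, \tag{7}
$$

with

$$
C=\frac{24\pi\gamma}{(2+\sqrt\gamma)^2}\,\sin\frac{\pi(1+\delta)}3 . \tag{8}
$$

Suppose now that we have the two energy estimates

$$
E_N\le Ne+O(1), \tag{9}
$$

$$
\mathcal H_0+h(\mathcal N-N)\ge-Nu-O(1)\qquad\text{for }h=h_-\text{ and }h=h_+ . \tag{10}
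$$

Put $\varepsilon=e+u$ and $j=\lfloor\delta N\rfloor$. Using (9) and (10) on the left and (7) on the right,

$$
jh_+-N\varepsilon-O(1)\le E_{N-j}-E_N=\sum_{l=0}^{j-1}h_{N-l}\le jh_N+\frac{(C+o(1))j^2}{2N}.
$$

In the same way,

$$
jh_-+N\varepsilon+O(1)\ge E_N-E_{N+j}=\sum_{l=1}^{j}h_{N+l}\ge jh_{N+1}-\frac{(C+o(1))j^2}{2N}.
$$

Dividing by $j$ gives the criterion

$$
h_{c1}\le h_-+\frac\varepsilon\delta+\frac{C\delta}2+o(1),\qquad
h_{c2}\ge h_+-\frac\varepsilon\delta-\frac{C\delta}2-o(1). \tag{11}
$$

It remains to determine the energy per trimer accurately enough. At $\gamma=1$, an error slightly below 0.01 suffices.

## 5. Variational Energy

Our trial state deforms the partially magnetized valence bond state of ref. [5]. Each antiferromagnetic bond supplies one down spin, which is held by one of the two adjacent trimers. In the basis $|n_Ln_Mn_R\rangle$, a trimer is put in the state

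- $|000\rangle$ if it holds neither spin;
- $|100\rangle+a_1|010\rangle+a_2|001\rangle$ if it holds only the spin of the left bond, and the mirror image if it holds only that of the right bond;
- $b_1|101\rangle+b_2(|110\rangle+|011\rangle)$ if it holds both.

We sum over all assignments, keeping that of one bond fixed. Different assignments are orthogonal, because the trimer occupations determine them.

Put $r=(b_1^2+2b_2^2)^{1/2}$ and $\Lambda=1+a_1^2+a_2^2+r$. The $2\times2$ transfer matrix for the norm has leading eigenvalue $\Lambda$. A long half chain has relative weight $r$ if its last trimer holds the spin of the next bond, and 1 otherwise. Adding a trimer changes these weights to $r\Lambda$ and $\Lambda$.

Of these new weights, the parts with the end spin down are $X=r+b_1^2+b_2^2$ and $a_2^2$, respectively. The matrix element for removing the end spin from the first case to reach the second is $Y=r+b_1+a_1b_2$. Joining two half chains gives (9) with $e=\gamma B-A$, where

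$$
A=\frac{X(\Lambda-a_2^2)+(r\Lambda-X)a_2^2+Y^2}{r\Lambda^2},\qquad
B=\frac{(1-a_1)^2+(a_1-a_2)^2+(b_1-b_2)^2/r}{\Lambda}.
$$

We use the four states of Table I.

**Table I.** Trial states.

| State | $a_1$ | $a_2$ | $b_1$ | $b_2$ | $A\ge$ | $B\le$ |
|---|---|---|---|---|---|---|
| 1 | 0.35 | 0.085 | 1.06 | 0.49 | 1.7226 | 0.3128 |
| 2 | 0.30 | 0.06 | 1.055 | 0.415 | 1.7873 | 0.3855 |
| 3 | 0.21 | 0.03 | 1.03 | 0.27 | 1.8937 | 0.5516 |
| 4 | 0 | 0 | 1 | 0 | 2 | 1 |

## 6. Lower Bound on the Energy

We use Anderson's decomposition into clusters [15], improved by terms that cancel between neighbouring clusters. Such terms are dual to the translation invariant relaxations described in ref. [16].

Call $(R_i,L_{i+1})$ a dimer and $M_i$ a mid-spin. Removing one dimer opens the ring at a cost $O(1)$. In each configuration, a dimer seen from an adjacent mid-spin receives one of three labels:

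- $\mathsf n$ if its nearer spin is down.
- $\mathsf f$ if only its farther spin is down. The label is also $\mathsf f$ if both its spins are up, the mid-spin behind it is down, and the next dimer behind that, seen from the same direction, is not labelled $\mathsf o$.
- $\mathsf o$ otherwise.

The recursion starts by giving the removed dimer the label $\mathsf n$ at both ends. A label depends only on the dimer and the spins behind it.

Define functions of two labels by

$$
P(\mathsf n,\mathsf f)=x,\qquad P(\mathsf o,\mathsf n)=P(\mathsf o,\mathsf f)=\frac{u-h}2,\qquad P(\lambda,\rho)+P(\rho,\lambda)=0,
$$

$$
Q(\mathsf n,\mathsf f)=\frac h2+z,\qquad Q(\mathsf o,\mathsf n)=q_1,\qquad Q(\mathsf o,\mathsf f)=-q_2,\qquad Q(\lambda,\rho)+Q(\rho,\lambda)=h .
$$

A cluster $(M,R,L,M')$ consists of a dimer and its two mid-spins. Its Hamiltonian $K$ contains the three bonds of (1), the term $h(n_R+n_L-1)$, and one term for each mid-spin. That term is $P$ if the mid-spin is up and $Q$ if it is down. It is evaluated at (label of the outer dimer, label of the cluster's dimer), both seen from that mid-spin.

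The two terms belonging to a given mid-spin add up to $hn_M$. Therefore

$$
\sum K=\mathcal H_0+h(\mathcal N-N)+O(1).
$$

The labels $\lambda$ and $\rho$ of the left and right outer dimers depend only on spins outside the cluster. To prove (10), it thus suffices to show that $K+u\ge0$ for each fixed pair $(\lambda,\rho)$. By reflection there are six pairs.

Put $v=u+\gamma$ and $w=u+2\gamma$. Let $\hat\lambda=\mathsf o$ if $\lambda=\mathsf o$, and $\hat\lambda=\mathsf f$ otherwise. Indexed by the positions of the down spins, the diagonal elements of $K+u$ are

$$
\begin{aligned}
d_\emptyset&=u-h+P(\lambda,\mathsf o)+P(\rho,\mathsf o),\\
d_M&=v-h+Q(\lambda,\mathsf o)+P(\rho,\hat\lambda),\\
d_R&=v-1+P(\lambda,\mathsf n)+P(\rho,\mathsf f),\\
d_{MR}&=u-1+Q(\lambda,\mathsf n)+P(\rho,\mathsf f),\\
d_{ML}&=w-1+Q(\lambda,\mathsf f)+P(\rho,\mathsf n),\\
d_{RL}&=w+h+P(\lambda,\mathsf n)+P(\rho,\mathsf n),\\
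d_{MM'}&=w-h+Q(\lambda,\hat\rho)+Q(\rho,\hat\lambda),\\
d_{MRL}&=v+h+Q(\lambda,\mathsf n)+P(\rho,\mathsf n),\\
d_{MRM'}&=v-1+Q(\lambda,\mathsf n)+Q(\rho,\mathsf f),\\
d_{MRLM'}&=u+h+Q(\lambda,\mathsf n)+Q(\rho,\mathsf n).
\end{aligned} \tag{12}
$$

The remaining ones follow by reflecting the cluster and exchanging $\lambda$ with $\rho$. The off-diagonal elements are $-\gamma$ and $-1$ for hops across the respective bonds. We choose the parameters of Table II.

**Table II.** Parameters of the lower bound.

| $\gamma$ | $u$ | $h_-$ | $h_+$ | $x$ | $z$ | $q_1$ | $q_2$ |
|---|---|---|---|---|---|---|---|
| 1 | 1.419 | 0.45 | 1.215 | 0.046 | −0.04 | 0.31 | 0.316 |
| 0.8 | 1.484 | 0.38 | 1.32 | 0.029 | −0.03 | 0.26 | 0.258 |
| 0.5 | 1.62 | 0.24 | 1.52 | 0.008 | 0 | 0.15 | 0.125 |

Since $h\le u$, we have $d_\emptyset\ge0$. All other diagonal elements are positive. In each sector with one, two or three down spins, a Schur complement reduces the matrix to

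$$
\begin{pmatrix}\alpha&-\beta\\-\beta&\alpha'\end{pmatrix},
$$

where $\alpha'$ is $\alpha$ with $\lambda$ and $\rho$ exchanged, and

$$
\begin{aligned}
\text{one down spin:}\quad&\alpha=d_R-\gamma^2/d_M,&&\beta=1,\\
\text{two down spins:}\quad&\alpha=d_{ML}-1/d_{MR}-\beta,&&\beta=\gamma^2(1/d_{RL}+1/d_{MM'}),\\
\text{three down spins:}\quad&\alpha=d_{MRM'}-\gamma^2/d_{MRL},&&\beta=1.
\end{aligned}
$$

We need $\alpha,\alpha'>0$ and $\alpha\alpha'\ge\beta^2$.

Each matrix has to be checked at only one field. By (12), the diagonal elements are nonincreasing in $h$ for one down spin, and for two down spins with $\lambda=\rho=\mathsf o$. These cases are checked at $h_+$. In the other cases the elements are nondecreasing, and we check at $h_-$.

For three down spins, $\alpha$ is smallest at $(\lambda,\rho)=(\mathsf n,\mathsf o)$. There it exceeds 1.048, 1.028 and 1.036 for $\gamma=1$, 0.8 and 0.5, respectively.

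The other sectors are listed in Table III. For example, with $\gamma=1$, the pair $(\mathsf n,\mathsf f)$ and one down spin, the diagonal is $(2.109,\,1.419,\,1.419,\,2.781)$. This gives $\alpha>0.9448$ and $\alpha'>1.0594$, whose product exceeds 1.

**Table III.** Values of $\alpha,\alpha'$, rounded down, and of $\beta$, rounded up. A single value is given when $\alpha=\alpha'$.

*One down spin ($\beta=1$):*

| $\lambda\rho$ | $\gamma=1$ | $\gamma=0.8$ | $\gamma=0.5$ |
|---|---|---|---|
| nn | 1.0009 | 1.0012 | 1.0016 |
| ff | 1.0073 | 1.0032 | 1.0006 |
| nf | 0.9448, 1.0594 | 0.9677, 1.0350 | 0.9930, 1.0090 |
| on | 0.9820, 1.0687 | 0.9799, 1.0621 | 0.9871, 1.0462 |
| of | 0.9360, 1.1225 | 0.9509, 1.0930 | 0.9791, 1.0530 |
| oo | 1.0709 | 1.0539 | 1.0361 |

*Two down spins ($\beta$ follows the semicolon):*

| $\lambda\rho$ | $\gamma=1$ | $\gamma=0.8$ | $\gamma=0.5$ |
|---|---|---|---|
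| nn | 0.5967; 0.5580 | 0.4251; 0.3964 | 0.2202; 0.1829 |
| ff | 0.5787; 0.5573 | 0.4291; 0.3955 | 0.1973; 0.1834 |
| nf | 0.4476, 0.7166; 0.5576 | 0.3354, 0.5138; 0.3959 | 0.1975, 0.2200; 0.1831 |
| on | 0.2249, 1.6146; 0.5878 | 0.1235, 1.5715; 0.4088 | 0.0326, 1.5536; 0.1771 |
| of | 0.1606, 1.7480; 0.5247 | 0.0848, 1.6617; 0.3681 | 0.0222, 1.5646; 0.1661 |
| oo | 0.5024; 0.4992 | 0.3497; 0.3477 | 0.1711; 0.1544 |

Every entry satisfies $\alpha\alpha'>\beta^2$. Hence (10) holds for the three rows of Table II.

At $\gamma=0$ the dimers decouple, and (10) holds with $(u,h_-,h_+)=(2,0,2)$. The inequality is linear in $(\gamma,h,u)$. It therefore holds for all $0\le\gamma\le1$, with $u$ and $h_\pm$ interpolated linearly between these four points.

## 7. Boundaries of the Plateau

We divide $[0,1]$ into the six intervals of Table IV. On each we fix a trial state and $\delta$. Since (8) increases with $\gamma$, we use its value at the right end of the interval. Both bounds in (11) are then linear in $\gamma$ and need only be evaluated at the two ends.

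**Table IV.** Bounds from (11) at the left and right ends of each interval. Linear interpolation is valid in between.

| Interval of $\gamma$ | State | $\delta$ | $C\delta/2\le$ | $\varepsilon$ | $h_{c1}<$ | $h_{c2}>$ |
|---|---|---|---|---|---|---|
| 0, 0.28 | 4 | 0.15 | 0.2311 | 0, 0.0672 | 0.232, 0.814 | 1.768, 1.052 |
| 0.28, 0.5 | 3 | 0.15 | 0.3602 | 0.04795, 0.0021 | 0.815, 0.615 | 1.051, 1.145 |
| 0.5, 0.65 | 3 | 0.05 | 0.1387 | 0.0021, 0.01684 | 0.421, 0.786 | 1.339, 0.944 |
| 0.65, 0.8 | 2 | 0.05 | 0.1604 | 0.015275, 0.0051 | 0.776, 0.643 | 0.954, 1.057 |
| 0.8, 0.9 | 2 | 0.05 | 0.1739 | 0.0051, 0.01115 | 0.656, 0.812 | 1.044, 0.870 |
| 0.9, 1 | 1 | 0.05 | 0.1867 | 0.01042, 0.0092 | 0.811, 0.821 | 0.872, 0.844 |

The tightest case is $\gamma=1$. There $\varepsilon=1.419+0.3128-1.7226=0.0092$, and

$$
h_{c1}\le0.45+0.184+0.1867+o(1),\qquad h_{c2}\ge1.215-0.184-0.1867-o(1).
$$

All error terms are uniform in $\gamma$. This completes the proof of Result A.

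## 8. Longer Ferromagnetic Blocks

Sections 3 and 4, up to (6), apply unchanged to blocks of $p$ spins. Put the whole twist on one ferromagnetic bond of each block. Since $\langle T_b\rangle\le1$, (7) holds with $C=4\pi^2\gamma$.

Let $\ell=\lfloor p/2\rfloor$. A cell consists of the $2\ell$ spins nearest to an antiferromagnetic bond. Denote its Hamiltonian at $h=0$ by $\mathcal H_c$.

**One down spin.** The lowest state of a cell has amplitude $\phi_j=\cosh\kappa(\ell+\frac12-j)$ on the $j$-th spin from the centre, on either side. Its energy is $-h_0$, where

$$
h_0=2\gamma(\cosh\kappa-1)=2-\gamma(1-\phi_2/\phi_1).
$$

Since $\phi_2/\phi_1\ge e^{-\kappa}$, we have $e^\kappa\ge1+2/\gamma$. Hence $\kappa\ge2/(1+\gamma)$ and $h_0\ge4/(2+\gamma)$.

Take the product of these cell states, with any remaining spins up. Only the bonds at the ends of the cells add energy, at most $\gamma\phi_\ell^2/\phi_1^2$ per cell. Thus (9) holds with

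$$
e=-h_0+\varepsilon,\qquad \varepsilon=4\gamma e^{-2\kappa(\ell-1)} .
$$

**Two down spins.** Write a wave function as $\psi(j,l)=\phi_j\phi_lf(j,l)$, with the indices now running over the whole cell. By the one-spin eigenvalue equation, $\langle\psi|\mathcal H_c+2h_0|\psi\rangle$ is a sum of nonnegative terms:

- $J_b\phi_j\phi_{j'}\phi_l^2\,|f(j,l)-f(j',l)|^2$ for each allowed hop across $b=(j,j')$;
- $\gamma(\phi_j/\phi_{j'}+\phi_{j'}/\phi_j-2)\,|\psi(j,j')|^2$ for each doubly occupied ferromagnetic bond;
- $4|\psi|^2$ for the configuration occupying both central spins.

Any configuration reaches the central one by at most $p$ ferromagnetic hops and at most one central hop, with neither amplitude $\phi$ decreasing along the way. The Cauchy-Schwarz inequality along this path gives

$$
|\psi(j,l)|^2\le\left(\frac p\gamma+\frac54\right)\langle\psi|\mathcal H_c+2h_0|\psi\rangle .
$$

There are at most $p^2/2$ configurations. The lowest energy with two down spins is therefore at least $-2h_0+W$, where $W=\min(1,\gamma)/p^3$. Under (2), $W<h_0$.

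**The plateau.** Apply (3) to a single cell. It gives $\mathcal H_c+h(\mathcal N-1)\ge-h_0$ for $h_0-W\le h\le h_0$. The bonds outside the cells are ferromagnetic and hence nonnegative, as are the field terms of any remaining spins. So (10) holds with $u=h_+=h_0$ and $h_-=h_0-W$.

Choose $\delta=\sqrt{2\varepsilon/C}$ in (11). Then

$$
h_{c2}-h_{c1}\ge W-8\sqrt2\,\pi\gamma\,e^{-\kappa(\ell-1)}-o(1).
$$

Condition (2) gives $\kappa(\ell-1)\ge(p-3)/(1+\gamma)\ge4+4\ln p$, and also $\gamma/p\le\min(1,\gamma)$. The subtracted term is at most $8\sqrt2\,\pi e^{-4}W<0.66\,W$. This proves Result B.

## 9. Summary and Discussion

The plateau at one third of saturation is proved to exist for all $0<J_F\le J_A$, with a unique ground state whose gap is the distance to the nearer plateau boundary. For longer ferromagnetic blocks, a plateau is proved for arbitrarily large $J_F/J_A$ once the block is long enough. No finite size extrapolation is involved. Every number in the tables is a chosen parameter or the value of a displayed elementary formula.

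The proof does not cover the whole range indicated numerically. For trimers it does not reach $\gamma\simeq4.5$, the value estimated for 3CuCl$_2\cdot$2dx [1], or the transition at $\gamma_c\simeq15.4$ [3]. It does not decide whether the plateau vanishes at large $\gamma$, and the widths obtained are only lower bounds.

The criterion (11) itself holds for every $\gamma$. Extending the range requires only sharper estimates (9) and (10) of the energy per trimer.
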